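\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SL}{\operatorname{SL}_2(\mathbb{Z})}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CA}{\mathcal{A}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Sharp bounds for the vanishing order of Jacobi forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a non-zero holomorphic Jacobi form of weight $k$ and index $m$ which vanishes to order $\nu$ at $z=0$ satisfies $\nu(\nu-1)\leq(4k-2)m$. This holds for every subgroup of finite index, and equality occurs for every $\nu\geq1$. As a consequence, only $O(\sqrt{km})$ of the differential operators of Eichler and Zagier are needed to determine a Jacobi form. We show that this is the correct order of magnitude for large index, and we describe the possible leading Taylor coefficients in almost the whole range. As an application we obtain a lower bound for the height of a section of an elliptic surface.
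\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

The theory of Jacobi forms goes back to the monograph of Eichler and Zagier \cite{EZ}. It has close ties with Siegel modular forms, quaternary theta series \cite{AB,Kr}, affine Lie algebras \cite{EK,GSZ}, and conformal field theory \cite{Be,FSV}. One of its basic tools is the Taylor expansion in the elliptic variable $z$. Suitable combinations $D_\nu\phi$ of the Taylor coefficients of a Jacobi form $\phi$ of weight $k$ and of their derivatives are modular forms of weight $k+\nu$, and $D_0\phi,\dots,D_{\nu-1}\phi$ vanish if and only if $\phi=O(z^\nu)$. A form of index $m$ has $2m$ zeros in a period parallelogram. In even weight it is therefore determined by the $m+1$ modular forms $D_0\phi,D_2\phi,\dots,D_{2m}\phi$ \cite[\S3]{EZ}.

The problem of how many of these operators are really needed has been studied for the groups $\Gamma_0(N)$. Arakawa and B\"ocherer \cite{AB} showed that $D_0$ suffices if $k=2$, $m=1$, and $N$ is square-free. B\"ocherer then asked whether an operator can also be removed in higher index. Das and Ramakrishnan \cite{DR} removed one operator in weight $2$, and Das and Pal \cite{DP} obtained results on removing two operators in odd weight. For embeddings of this kind in lattice index, see \cite{Zh}. Here we show that all but $O(\sqrt{km})$ of the operators can be removed, whatever the level. The proof rests on a theta decomposition which is adapted to the order of vanishing.

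\subsection{Statement of results}
Throughout, $\tau\in\HH$, $y:=\im(\tau)$, $q:=e^{2\pi i\tau}$, and $\zeta:=e^{2\pi iz}$. Let $m\in\frac12\N$. A \emph{theta function of index $m$} at $\tau$ is an entire function satisfying $\psi(z+1)=\pm\psi(z)$ and $\psi(z+\tau)=\pm q^{-m}\zeta^{-2m}\psi(z)$, with two independent signs. It has an expansion
\begin{equation}\label{thetacoeff}
\psi(z)=\sum_{r}h_r\,q^{\frac{r^2}{4m}}\zeta^r,\qquad h_{r+2m}=\pm h_r,
\end{equation}
where $r$ runs through $\Z$ or $\frac12+\Z$. We put $|\psi|_\tau:=\max_r|h_r|$. For $k\in\R$ and $M=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL$, let
\[
(\phi|_kM)(\tau,z):=(c\tau+d)^{-k}e^{-\frac{2\pi imcz^2}{c\tau+d}}\phi\left(M\tau,\frac{z}{c\tau+d}\right).
\]
A \emph{Jacobi form} of weight $k$ and index $m$ on a subgroup $\Gamma\subseteq\SL$ of finite index is a holomorphic function $\phi$ on $\HH\times\C$ with the following properties. It is a theta function of index $m$ in $z$. For $M\in\Gamma$, the function $\phi|_kM$ equals $\phi$ times a constant of modulus one. Finally, for each $M\in\SL$ the coefficients $h_r$ of $\phi|_kM$ are bounded as $y\to\infty$, which is the usual condition at the cusps. If $k,m\in\N$, then $J_{k,m}(\Gamma)$ denotes the space of those forms for which all signs and constants equal $1$.

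Let $\omega_0:=0$, $\omega_1:=\frac12$, $\omega_2:=\frac\tau2$, and $\omega_3:=\frac{1+\tau}2$. Our main result bounds the vanishing at these four points simultaneously.

\begin{theorem}\label{main}
Let $\phi\neq0$ be a Jacobi form of weight $k$ and index $m$ which vanishes to order $\nu_i$ along $z=\omega_i$. Then
\[
\sum_{i=0}^3\nu_i(\nu_i-1)\leq(4k-2)m.
\]
In particular, $\nu_0(\nu_0-1)\leq(4k-2)m$.
\end{theorem}

Let $\vartheta_0$ be the odd Jacobi theta function. Both inequalities are equalities for $\vartheta_0^\nu$, where $k=m=\frac\nu2$. The same is true for the theta quark $\vartheta_0(\tau,z)^2\vartheta_0(\tau,2z)/\eta(\tau)$ of \cite{GSZ}, where $k=1$ and $m=\nu_0=3$. Theorem \ref{main} immediately gives:

\begin{corollary}\label{inject}
For $k,m\in\N$ and every $\Gamma$, a form $\phi\in J_{k,m}(\Gamma)$ is determined by the modular forms $D_\nu\phi$ with $\nu(\nu-1)\leq(4k-2)m$.
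\end{corollary}

\noindent
For $k=2$ and $\Gamma=\Gamma_0(N)$, this leaves about $\sqrt{3m/2}$ of the $m+1$ operators.

We next ask which leading coefficients occur. Assume that $k,m\in\N$ and $-I\in\Gamma$. We call $\nu\geq0$ \emph{admissible} if $\nu\equiv k\pmod2$ and if $\nu\leq2m$ for even $k$, respectively $\nu\leq2m-3$ for odd $k$. Other orders at $z=0$ are impossible. Let $J^{(\nu)}_{k,m}(\Gamma)$ be the subspace of forms which are $O(z^\nu)$. Let $M_\ell(\Gamma;e)$ be the space of modular forms $f$ of weight $\ell$ on $\Gamma$ with $f|_\ell M=O(|q|^e)$ for all $M\in\SL$.

\begin{theorem}\label{surj}
If $\nu$ is admissible and $(\nu+1)(\nu+2)\leq(4k-10)m$, then taking the coefficient of $z^\nu$ yields an exact sequence
\[
0\longrightarrow J^{(\nu+2)}_{k,m}(\Gamma)\longrightarrow J^{(\nu)}_{k,m}(\Gamma)\longrightarrow M_{k+\nu}\left(\Gamma;\frac{\lceil\nu/2\rceil^2}{4m}\right)\longrightarrow0.
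\]
\end{theorem}

Write $\nu_\Gamma(k,m)$ for the largest order at $z=0$ of a non-zero element of $J_{k,m}(\Gamma)$. Equivalently, it is the least $\nu$ for which $D_0\oplus\dots\oplus D_\nu$ is injective. Combining the two theorems, we find:

\begin{corollary}\label{twosided}
For $k\geq3$ and $m\geq\max(4k,360)$ we have, for every $\Gamma$,
\[
\sqrt{(4k-10)m}-4<\nu_\Gamma(k,m)\leq\sqrt{(4k-2)m}+1.
\]
In particular, $\nu_\Gamma(k,m)\asymp\sqrt{km}$ in this range, and $\nu_\Gamma(k,m)\sim2\sqrt{km}$ as $k\to\infty$, uniformly in $m$ and $\Gamma$.
\end{corollary}

\begin{remark}
For fixed even $k\geq2$, a lower bound of order $\sqrt m$ also follows from the dimension estimates in \cite[\S\S9--10]{EZ}. These give $\dim J_{k,m}(\SL)\geq(2k-3)m/24+o(m)$, while vanishing to order $\nu$ imposes at most $\nu^2/48+O_k(\nu)$ conditions. Hence $\nu_\Gamma(k,m)\geq(1+o(1))\sqrt{(4k-6)m}$, so Corollary \ref{inject} has the right order of magnitude in weight $2$ as well. We do not determine the limit of $\nu_\Gamma(k,m)/\sqrt m$ for an individual fixed $k$.
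\end{remark}

\subsection{Context: Conformal blocks and elliptic surfaces}
The classical theta decomposition writes a Jacobi form in terms of solutions of the heat equation. These have weight $\frac12$ and transform unitarily, which forces $k\geq\frac12$. We add to the heat operator a potential with double poles at the $\omega_i$. The solutions then have prescribed zeros and a larger weight, and Theorem \ref{main} says that $k$ is at least this weight.

The modified equation is well known in mathematical physics. When the four orders are equal, it is the Knizhnik--Zamolodchikov--Bernard equation for $\mathfrak{sl}_2$ conformal blocks on a torus with one marked point \cite{Be}. Its modular covariance was established by Etingof and Kirillov \cite{EK}. Felder, Stevens, and Varchenko \cite{FSV} identified the resulting representation with the unitary one of Kirillov \cite{Ki}; see also \cite{FG}. For four independent orders one obtains the quantum Painlev\'e VI equation (see \cite{ZZ}), whose polynomial solutions were expressed through integrals of Selberg type by Nagoya \cite{Na}. The use of complex integrals of this type to produce invariant Hermitian forms is due to Dotsenko and Fateev \cite{DF}, and it underlies the unitarity proofs of Ramadas \cite{Ra} and Looijenga \cite{Lo} in genus zero. Our contribution is the application of these ideas to holomorphic Jacobi forms. We prove everything that we need about the equation, including its behavior at the cusps.

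Jacobi forms of small weight with a zero of high order also serve as auxiliary functions on elliptic surfaces. Consider a relatively minimal semistable elliptic surface over a smooth projective complex curve $B$, with zero section $O$ and holomorphic Euler characteristic $\chi>0$. By Shioda's formula \cite[Theorem 8.6]{Sh}, the canonical height of a section $P\neq O$ is
\begin{equation}\label{shioda}
\langle P,P\rangle=2\chi+2(P\cdot O)-\sum_v\frac{a_v(w_v-a_v)}{w_v}.
\end{equation}
Here $v$ runs through the singular fibers, of type $I_{w_v}$, and $P$ meets the component with number $0\leq a_v<w_v$. Since $\sum_vw_v=12\chi$, this gives $\langle P,P\rangle\geq2(P\cdot O)-\chi$, which is empty for $(P\cdot O)\leq\chi/2$. We obtain the following improvement, which does not depend on the genus of $B$.

\begin{corollary}\label{height}
If $P\neq O$ and $(P\cdot O)\leq\chi$, then
\[
\langle P,P\rangle\geq\frac{(P\cdot O)^2}{\chi}.
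\]
\end{corollary}

In Section \ref{heat} we introduce the modified heat equation and study its solutions. Section \ref{selberg} shows that they transform unitarily. The results stated above are proved in Section \ref{maximum}.

\section{Relation to a heat equation}\label{heat}

We number the Jacobi theta functions so that $\vartheta_i$ vanishes at $\omega_i$:
\begin{align*}
\vartheta_0&:=\sum_{r\in\frac12+\Z}(-1)^{r-\frac12}q^{\frac{r^2}2}\zeta^r,&
\vartheta_1&:=\sum_{r\in\frac12+\Z}q^{\frac{r^2}2}\zeta^r,\\
\vartheta_2&:=\sum_{r\in\Z}(-1)^rq^{\frac{r^2}2}\zeta^r,&
\vartheta_3&:=\sum_{r\in\Z}q^{\frac{r^2}2}\zeta^r.
\end{align*}
They have weight and index $\frac12$. Up to roots of unity, $\SL$ fixes $\vartheta_0$ and permutes the other three, and $\Gamma(2)$ fixes all of them. With $\wp$ the Weierstrass function and $e_i:=\wp(\omega_i)$, set
\[
x:=\frac{\wp-e_1}{e_2-e_1},\qquad t:=\frac{e_3-e_1}{e_2-e_1},\qquad\Lambda:=4(e_2-e_1),\qquad Q:=x(x-1)(x-t),
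\]
and $(x_1,x_2,x_3):=(0,1,t)$. The functions $x$ and $t$ are invariant under $\Gamma(2)$, and $t\neq0,1$. The differential equation of $\wp$ and the fact that $x-x_i$ is proportional to $\vartheta_i^2/\vartheta_0^2$ give
\begin{equation}\label{wp}
(\partial_zx)^2=\Lambda Q,\qquad \partial_z\log\vartheta_i=\partial_z\log\vartheta_0+\frac{\partial_zx}{2(x-x_i)}\qquad(1\leq i\leq3).
\end{equation}

Fix $g=(g_0,g_1,g_2,g_3)\in\N_0^4$ and $n\in\N_0$ with $g_0+g_1+g_2+g_3+2n=2m$. We put
\[
\Theta:=\vartheta_0^{g_0+2n}\vartheta_1^{g_1}\vartheta_2^{g_2}\vartheta_3^{g_3},\qquad E_g(\tau):=\left\{\Theta\,P(x):P\in\C[x],\ \deg P\leq n\right\}.
\]
The elements of $E_g(\tau)$ are theta functions of index $m$ which vanish to order at least $g_i$ at $\omega_i$. By a \emph{family in $E_g$} we mean a holomorphic function $\phi(\tau,z)$ with $\phi(\tau,\cdot)\in E_g(\tau)$ for all $\tau$. We define
\[
L_g:=8\pi im\,\partial_\tau-\partial_z^2+V_g,\qquad V_g:=-\sum_{i=0}^3g_i(g_i-1)\,\partial_z^2\log\vartheta_i,
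\]
and let $\CS_g$ be the space of families $\Psi$ in $E_g$ over $\HH$ with $L_g\Psi=0$. We also need the constants
\[
\kappa:=\frac12+\frac1{4m}\sum_{i=0}^3g_i(g_i-1),\qquad\beta:=\frac1{2m},\qquad a_i:=\beta\left(g_i+\frac12\right).
\]
Note that all $a_i$ are positive and that
\begin{equation}\label{sumrule}
a_0+a_1+a_2+a_3+2\beta(n-1)=1.
\end{equation}

We first write $L_g$ in the variables $t$ and $x$.

\begin{proposition}\label{algebraic}
We have $4\pi i\,t'(\tau)=\Lambda t(t-1)$, so $t$ is a local coordinate everywhere on $\HH$. There is a holomorphic function $c(\tau)$ such that, for every family $\Theta P$ in $E_g$,
\begin{equation}\label{conj}
L_g(\Theta P)=2m\Lambda\,\Theta\cdot\big(t(t-1)\partial_tP-\CA P-c(\tau)P\big).
\end{equation}
Here $\partial_t$ acts on the coefficients of $P$, and
\[
\CA:=\beta Q\,\partial_x^2+Q\left(\frac{a_1}x+\frac{a_2}{x-1}+\frac{a_3-1}{x-t}\right)\partial_x+n\big(a_0+\beta(n-1)\big)(x-t).
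\]
For each $\tau$, the evaluation map $\CS_g\to E_g(\tau)$ is an isomorphism.
\end{proposition}

\begin{proof}
Consider $R:=2\pi i\,\partial_\tau x-(\partial_z\log\vartheta_0)\,\partial_zx$. Under $z\mapsto z+\tau$, the functions $\partial_\tau x$ and $\partial_z\log\vartheta_0$ change by $-\partial_zx$ and $-2\pi i$, respectively. Thus $R$ is an even elliptic function with poles only at the lattice points. As $z\to0$ we have $x\sim4/(\Lambda z^2)$ and $R\sim8/(\Lambda z^4)$, so $R$ is a quadratic polynomial in $x$ with leading coefficient $\Lambda/2$. For $1\leq i\leq3$ the derivative $\partial_zx$ vanishes at $\omega_i$, and hence the value of $R$ there is $2\pi i\,dx_i/d\tau$. We conclude that
\[
R=\frac\Lambda2x(x-1),\qquad2\pi i\,t'(\tau)=\frac\Lambda2t(t-1).
\]

Next let $U:=L_g\Theta/\Theta$. The heat operator $8\pi im\partial_\tau-\partial_z^2$ preserves the transformation laws in $z$, and $V_g$ is elliptic, so $U$ is an even elliptic function. At $\omega_1,\omega_2,\omega_3$ the double poles of $V_g$ and $-\partial_z^2\Theta/\Theta$ cancel. An even elliptic function has no simple pole at a half period, so $U$ is regular there. At $z=0$ its principal part is
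\[
\frac{g_0(g_0-1)-(g_0+2n)(g_0+2n-1)}{z^2}=-\frac{4n\left(n+g_0-\frac12\right)}{z^2}.
\]
Thus $U+\Lambda n(n+g_0-\frac12)x$ depends only on $\tau$. The chain rule and \eqref{wp} now give
\[
\frac{L_g(\Theta P)}{\Theta}=8\pi im\,t'\,\partial_tP+4mR\,\partial_xP-\Lambda Q\left(\partial_x^2P+\sum_{i=1}^3\frac{g_i+\frac12}{x-x_i}\,\partial_xP\right)+UP,
\]
which is \eqref{conj}.

By \eqref{sumrule}, the coefficient of $x^{n+1}$ in $\CA x^n$ is zero, so $\CA$ preserves the polynomials of degree at most $n$. Therefore $L_g(\Theta P)=0$ is a system of linear first order differential equations on $\HH$, without singular points, for the $n+1$ coefficients of $P$. This implies the last claim.
\end{proof}

The next lemma shows that the solutions have weight $\kappa$ (compare \cite{EK}). Let $g'$ denote the permutation of $g$ induced by the action of $M\in\SL$ on the $\vartheta_i$.

\begin{lemma}\label{covariance}
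The map $\Psi\mapsto\Psi|_\kappa M$ is an isomorphism $\CS_g\to\CS_{g'}$.
\end{lemma}

\begin{proof}
Since $E_g(\tau)$ is spanned by the functions $\Theta\wp^j$ with $0\leq j\leq n$, families in $E_g$ are sent to families in $E_{g'}$. The heat operator $H:=8\pi im\partial_\tau-\partial_z^2$ is covariant in weight $\frac12$, so that
\[
H(\Psi|_\kappa M)=(H\Psi)|_{\kappa+2}M-\frac{8\pi im\left(\kappa-\frac12\right)c}{c\tau+d}\,\Psi|_\kappa M.
\]
Taking two logarithmic derivatives of the transformation law of the $\vartheta_i$ yields
\[
V_{g'}\cdot(\Psi|_\kappa M)=(V_g\Psi)|_{\kappa+2}M+\frac{2\pi ic\sum_ig_i(g_i-1)}{c\tau+d}\,\Psi|_\kappa M.
\]
By the choice of $\kappa$ the extra terms cancel, and $L_{g'}(\Psi|_\kappa M)=(L_g\Psi)|_{\kappa+2}M$.
\end{proof}

Near the cusp, the solutions behave like the classical theta series.

\begin{lemma}\label{cusp}
There are a norm $|\cdot|_\infty$ on $\CS_g$ and a constant $\delta>0$ such that
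\[
|\Psi(\tau,\cdot)|_\tau=|\Psi|_\infty\left(1+O\left(e^{-\delta y}\right)\right)\qquad(y\to\infty),
\]
uniformly in $\Psi$ and $\re(\tau)$. This norm is invariant under $\tau\mapsto\tau+2$.
\end{lemma}

\begin{proof}
Let $\Psi\neq0$, let $h_r(\tau)$ be its coefficients in \eqref{thetacoeff}, and put $h:=\max_r|h_r|$. By Proposition \ref{algebraic}, $h$ has no zeros. Denote by $\mathcal L_r$ the line $\im(z)=-ry/(2m)$. On this line we have
\begin{equation}\label{gauss}
\left|q^{\frac{s^2}{4m}}\zeta^s\right|=e^{-\frac{\pi y(s-r)^2}{2m}}\left|q^{\frac{r^2}{4m}}\zeta^r\right|.
\end{equation}
Call $r$ \emph{special} if $\mathcal L_r$ contains a pole of $V_g$. This condition does not depend on $\tau$.

If $r$ is special, then $\Psi$ has a zero on $\mathcal L_r$. Evaluating \eqref{thetacoeff} at this zero and using \eqref{gauss}, we get $h_r\ll e^{-\delta y}h$. So for $y\geq y_0$, with $y_0$ independent of $\Psi$, the function $h$ is the maximum of $|h_r|$ over the non-special $r$.

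If $r$ is not special, then $\mathcal L_r$ has distance at least $y/(4m)$ from the poles of $V_g$. The product formula for $\vartheta_i$ gives
\[
-\partial_z^2\log\vartheta_i=\sum_{\ell\in\Z}\frac{\pi^2}{\sin^2(\pi(z-\omega_i+\ell\tau))},
\]
and hence $V_g\ll e^{-\delta y}$ on $\mathcal L_r$. The equation $L_g\Psi=0$ reads
\[
8\pi im\sum_sh_s'(\tau)\,q^{\frac{s^2}{4m}}\zeta^s=-V_g\Psi.
\]
We extract the coefficient of $\zeta^r$ by integrating along $\mathcal L_r$. By \eqref{gauss} this yields $h_r'\ll e^{-\delta y}h$.

It follows that, for $y\geq y_0$, the function $\log h$ is locally Lipschitz with constant $O(e^{-\delta y})$. Thus $h$ tends to a positive limit $|\Psi|_\infty$ at the stated rate, and the limit does not depend on $\re(\tau)$. Being a positive limit of norms, it is a norm. Finally, the coefficients of $\Psi(\tau+2,z)$ have absolute values $|h_r(\tau+2)|$, which gives the invariance.
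\end{proof}

\section{Use of complex Selberg integrals}\label{selberg}

The aim of this section is the following statement.

\begin{proposition}\label{unitary}
There is a Hermitian norm $\|\cdot\|$ on $\CS_g$ such that $\|\Psi|_\kappa M\|=\|\Psi\|$ for all $\Psi\in\CS_g$ and $M\in\Gamma(2)$.
\end{proposition}

The construction follows the ideas of \cite{DF,Na}. Let $A(t)$ be the matrix of $\CA/(t(t-1))$ in the basis $1,x,\dots,x^n$. For $s=(s_1,\dots,s_n)\in\C^n$, let $\mathbf d(s)$ be the column vector of coefficients of
\[
D(x):=\prod_{j=1}^n(x-s_j).
\]
For $t\in\C\setminus\{0,1\}$ we define
\[
W:=\prod_{j=1}^n\prod_{i=1}^3|s_j-x_i|^{2a_i-2}\prod_{j<\ell}|s_j-s_\ell|^{4\beta},\qquad K(t):=\int_{\C^n}\mathbf d(s)\,\mathbf d(s)^*\,W\,ds,
\]
where $ds$ is Lebesgue measure and $*$ is the conjugate transpose. For $n=0$ we put $K:=1$. Below, $\partial_t$ and $\partial_j:=\partial/\partial s_j$ are Wirtinger derivatives.

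\subsection{The differential equation for the integral}

\begin{lemma}\label{ward}
The matrix $K(t)$ is positive definite and locally bounded in $t$. It satisfies $\partial_tK=AK$ in the sense of distributions.
\end{lemma}

\begin{proof}
If $n=0$, then $A=0$ and there is nothing to prove. Let $n\geq1$, so that $0<a_i<1$ by \eqref{sumrule}. Since $|s_j-s_\ell|\leq(1+|s_j|)(1+|s_\ell|)$, the integrand of $K$ is bounded by a constant multiple of
\begin{equation}\label{majorant}
\prod_{j=1}^n\left((1+|s_j|)^{2+4\beta(n-1)}\prod_{i=1}^3|s_j-x_i|^{2a_i-2}\right).
\end{equation}
Each factor is locally integrable, and by \eqref{sumrule} it is $O(|s_j|^{-2-2a_0})$ at infinity. Thus the integral of \eqref{majorant} is finite and locally bounded in $t$. The entries of $\mathbf d$ are linearly independent polynomials, so $K$ is positive definite.

Write $W=\prod_u|u|^{2c_u}$. Here $u$ runs through the differences $s_j-x_i$, with $c_u=a_i-1$, and $s_j-s_\ell$, with $c_u=2\beta$. Fix $x\in\C$, put $\sigma_j:=1/(x-s_j)$, and consider the vector field
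\[
X:=t(t-1)\partial_t+\sum_{j=1}^nv(s_j)\,\partial_j,\qquad v(s):=\frac{(x-t)s(s-1)}{x-s}=\frac{Q}{x-s}-(x-t)(x+s-1).
\]
We have $Xx_i=v(x_i)$ for $1\leq i\leq3$, and therefore
\begin{equation}\label{tangent}
\frac{X(s_j-x_i)}{s_j-x_i}=\frac{Q\sigma_j}{x-x_i}-(x-t),\qquad\frac{X(s_j-s_\ell)}{s_j-s_\ell}=Q\sigma_j\sigma_\ell-(x-t).
\end{equation}
Moreover, $v(s_j)D$ is a polynomial, of degree at most $2$ in $s_j$ and at most $1$ in each other $s_\ell$, and
\begin{equation}\label{div}
\partial_j\big(v(s_j)D\big)=D\left(Q\sigma_j\left(\frac1x+\frac1{x-1}\right)-2(x-t)\right).
\end{equation}
We now use $\partial_xD=D\sum_j\sigma_j$ and $\partial_x^2D=2D\sum_{j<\ell}\sigma_j\sigma_\ell$. Adding up \eqref{tangent} and \eqref{div}, we obtain
\begin{equation}\label{key}
\sum_{j}\partial_j\big(v(s_j)D\big)+\sum_uc_u\,D\,\frac{Xu}u=\CA D.
\end{equation}
Indeed, the terms containing some $\sigma_j$ give the part of $\CA D$ with derivatives. The remaining terms add up to
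\[
-n\big(a_1+a_2+a_3-1+\beta(n-1)\big)(x-t)D,
\]
which equals $n(a_0+\beta(n-1))(x-t)D$ by \eqref{sumrule}.

To integrate by parts, we regularize $W$. Choose a smooth, compactly supported function $\xi:\C\to[0,1]$ which equals $1$ near $0$. For $0<\varepsilon\leq1$ set
\[
W_\varepsilon:=\prod_u\left(|u|^2+\varepsilon\right)^{c_u},\qquad\Xi_\varepsilon:=\prod_j\xi(\varepsilon s_j).
\]
The integral of $\partial_j(v(s_j)D\,\mathbf d^*\,\Xi_\varepsilon W_\varepsilon)$ over $\C^n$ vanishes, and $\partial_j\mathbf d^*=0$. Hence
\begin{multline*}
t(t-1)\,\partial_t\int D\,\mathbf d^*\,\Xi_\varepsilon W_\varepsilon\,ds=\sum_j\int v(s_j)D\,(\partial_j\Xi_\varepsilon)\,\mathbf d^*\,W_\varepsilon\,ds\\
+\int\left(\sum_j\partial_j\big(v(s_j)D\big)+\sum_u\frac{c_u|u|^2}{|u|^2+\varepsilon}\,D\,\frac{Xu}u\right)\mathbf d^*\,\Xi_\varepsilon W_\varepsilon\,ds.
\end{multline*}
By \eqref{tangent} and \eqref{div}, the functions $D\,Xu/u$ and $\partial_j(v(s_j)D)$ are polynomials of degree at most $1$ in each of $s_1,\dots,s_n$. Furthermore, $(1+|s_j|)\partial_j\Xi_\varepsilon$ is uniformly bounded and tends to $0$ pointwise. So all integrands are dominated by a multiple of \eqref{majorant}, with a constant that is independent of $\varepsilon$ and locally bounded in $t$. As $\varepsilon\to0$, the integrals converge pointwise and locally boundedly in $t$, and hence as distributions. Using \eqref{key}, we arrive at
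\[
t(t-1)\,\partial_t\int D(x)\,\mathbf d^*\,W\,ds=\int(\CA D)(x)\,\mathbf d^*\,W\,ds.
\]
As $x$ is arbitrary, this is the claimed equation.
\end{proof}

\subsection{The invariant norm}

\begin{proof}[Proof of Proposition \ref{unitary}]
We regard $K$ and $A$ as functions on $\HH$ through $t=t(\tau)$. Let $Y(\tau)$ be an invertible holomorphic matrix with $\partial_tY=AY$. By Lemma \ref{ward}, the Hermitian matrix $N:=Y^{-1}K(Y^*)^{-1}$ satisfies $\partial_tN=0$. Taking conjugate transposes gives $\partial_{\bar t}N=0$. Thus $N$ agrees almost everywhere with a constant positive definite matrix.

Let $f$ be a nowhere vanishing holomorphic solution of $t(t-1)\partial_tf=c(\tau)f$ on $\HH$. By \eqref{conj}, a family $\Psi=\Theta P$ lies in $\CS_g$ if and only if the coefficient vector of $P$ has the form $\mathbf p=fY\mathbf c$ with a constant vector $\mathbf c$. We define $\|\Psi\|^2:=\mathbf c^*N^{-1}\mathbf c$. Then, for almost all $\tau$,
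\begin{equation}\label{norm}
\|\Psi\|^2=|f(\tau)|^{-2}\,\mathbf p(\tau)^*K(t(\tau))^{-1}\mathbf p(\tau).
\end{equation}

Let $M\in\Gamma(2)$. The function $\Theta$ has weight $m$, and $x$ and $t$ are invariant. Up to a constant of modulus one, the coefficient vector of $\Psi|_\kappa M$ is therefore $(c\tau+d)^{m-\kappa}\mathbf p(M\tau)$. From \eqref{norm} we obtain
\[
\|\Psi|_\kappa M\|=\mu(M)\|\Psi\|
\]
with a number $\mu(M)>0$ which does not depend on $\Psi$. The slash operators form a group action up to constants of modulus one, so $\mu$ is a homomorphism.

If the operator attached to $M$ preserves some norm on $\CS_g$, then its positive and negative powers are bounded, and so $\mu(M)=1$. By Lemma \ref{cusp} this applies to $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$. By Lemma \ref{covariance}, together with Lemma \ref{cusp} for $g'$, it also applies to the conjugate matrix $\left(\begin{smallmatrix}1&0\\-2&1\end{smallmatrix}\right)$. Clearly $\mu(-I)=1$. These three matrices generate $\Gamma(2)$, so $\mu=1$.
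\end{proof}

\section{Use of the maximum principle}\label{maximum}

Let $\phi$ be a family in $E_g$. By Proposition \ref{algebraic}, for each $\tau$ there is a unique $F_\phi(\tau)\in\CS_g$ whose value at $\tau$ is $\phi(\tau,\cdot)$. The $\CS_g$-valued function $F_\phi$ is holomorphic, and it takes the place of the classical vector of theta coefficients. By Lemma \ref{covariance},
\[
F_{\phi|_kM}(\tau)=(c\tau+d)^{\kappa-k}\,F_\phi(M\tau)|_\kappa M\qquad(M\in\SL).
\]
We put
\[
N_\phi(\tau):=y^{\frac{k-\kappa}2}\|F_\phi(\tau)\|.
\]
Proposition \ref{unitary} gives
\begin{equation}\label{invariant}
N_{\phi|_kM}(\tau)=N_\phi(M\tau)\qquad(M\in\Gamma(2)).
\end{equation}
All norms on $\CS_{g'}$ are equivalent. For any fixed $M\in\SL$ and large $y$, Lemma \ref{cusp} therefore gives
\begin{equation}\label{compare}
N_\phi(M\tau)\asymp y^{\frac{k-\kappa}2}\,\big|(\phi|_kM)(\tau,\cdot)\big|_\tau,
\end{equation}
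with constants independent of $\phi$. We combine these facts with the following standard observation.

\begin{lemma}\label{maxprinciple}
Let $F$ be a holomorphic map from $\HH$ to a finite-dimensional Hermitian space, and let $\alpha\leq0$. Suppose that $y^\alpha\|F(\tau)\|$ is invariant under a subgroup of finite index in $\SL$ and tends to $0$ at every cusp. Then $F=0$.
\end{lemma}

\begin{proof}
The function $y^\alpha\|F\|$ attains its maximum on $\HH$. Its logarithm is subharmonic, because $\log\|F\|$ and $\alpha\log y$ are. So it is constant, and the constant is $0$.
\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem \ref{main}]
The even and odd parts of $\phi$ with respect to $z$ are again Jacobi forms. They vanish to order at least $\nu_i$ along $z=\omega_i$, and $\nu(\nu-1)$ is non-decreasing on $\N_0$. We may thus assume that $\phi$ is even or odd. We may also assume that $\Gamma\subseteq\Gamma(2)$.

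Take $g:=(\nu_0,\nu_1,\nu_2,\nu_3)$. For $\tau$ outside a discrete set, $\phi(\tau,\cdot)$ has exact order $g_i$ at $\omega_i$. It has $2m$ zeros in all, and those away from the half periods come in pairs $\pm z_1,\dots,\pm z_n$. Hence $\sum_ig_i+2n=2m$. The quotient of $\phi(\tau,\cdot)$ by $\Theta\prod_j(x-x(z_j))$ is entire and has doubly periodic absolute value, so it is constant. Thus $\phi(\tau,\cdot)\in E_g(\tau)$, and by continuity this holds for all $\tau$.

By \eqref{invariant}, $N_\phi$ is $\Gamma$-invariant. By \eqref{compare} and the condition at the cusps, $N_\phi(M\tau)\ll y^{(k-\kappa)/2}$ for each $M\in\SL$. If $k<\kappa$, then Lemma \ref{maxprinciple} forces $F_\phi=0$, which is a contradiction. Therefore $k\geq\kappa$, and this is the claimed inequality.
\end{proof}

\subsection{Forms with a given leading coefficient}
Now let $k,m\in\N$ and $\Gamma':=\Gamma\cap\Gamma(4m)$. This group acts freely on $\HH$, and its cusps are regular, with widths divisible by $4m$. Let $\mathcal X$ be the corresponding compact modular curve. We denote by $\CJ_k^{(\nu)}$ the sheaf on $\mathcal X$ whose sections satisfy, over the given open set, the conditions defining $J_{k,m}(\Gamma')$, have parity $(-1)^k$ in $z$, and are $O(z^\nu)$.

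Let $\nu$ be admissible. After division by $\vartheta_0^{2m}$, a section becomes a polynomial in $\wp$ if $k$ is even, and $\wp'$ times such a polynomial if $k$ is odd. Recall that $\wp'$ is proportional to $\vartheta_1\vartheta_2\vartheta_3/\vartheta_0^3$. Away from the cusps, $\CJ_k^{(\nu)}$ is therefore the vector bundle with fibers $E_g(\tau)$, where $g=(\nu,0,0,0)$ for even $k$ and $g=(\nu,1,1,1)$ for odd $k$. In both cases
\begin{equation}\label{kappanu}
\kappa=\frac12+\frac{\nu(\nu-1)}{4m}.
\end{equation}
If $\nu$ is the largest admissible number, then $\CJ_k^{(\nu+2)}=0$. At the cusps we use a Vandermonde argument, as in \cite[\S9]{EZ}.

\begin{lemma}\label{local}
Let $\nu$ be admissible and $\rho:=\lceil\nu/2\rceil$. At a cusp $M\infty$, the sheaf $\CJ_k^{(\nu)}$ is free, and coordinates are given by the coefficients $h_r$ of $\phi|_kM$ with $\rho\leq r\leq m$, where $r=m$ is omitted for odd $k$. Taking the coefficient of $z^\nu$ gives an exact sequence
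\[
0\longrightarrow\CJ_k^{(\nu+2)}\longrightarrow\CJ_k^{(\nu)}\longrightarrow\mathcal M\longrightarrow0,
\]
where $\mathcal M$ is the sheaf of modular forms of weight $k+\nu$ which are $O(|q|^{\rho^2/4m})$ at each cusp.
\end{lemma}

\begin{proof}
Away from the cusps the map is onto, since $\Theta x^n$ has exact order $\nu$ at $z=0$. At a cusp of width $w$, let $\mathcal O$ be the ring of convergent power series in $q^{1/w}$. By parity we may write
\[
\phi|_kM=\sum_rb_r\,T_r,\qquad b_r:=h_r\,q^{\frac{r^2}{4m}},\qquad h_r\in\mathcal O,
\]
where $0\leq r\leq m$ for even $k$ and $1\leq r\leq m-1$ for odd $k$. Here $T_r$ is holomorphic in $(q,z)$, and its value at $q=0$ is a non-zero multiple of $\cos(2\pi rz)$, respectively $\sin(2\pi rz)$. Up to scaling rows and columns, the matrix of Taylor coefficients of the $T_r$ at $q=0$ is a Vandermonde matrix in the distinct numbers $r^2$. Its leading principal minors are thus units of $\mathcal O$.

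The condition $\phi=O(z^\nu)$ consequently expresses the $b_r$ with $r<\rho$ as $\mathcal O$-linear combinations of the $b_s$ with $s\geq\rho$. The corresponding $h_r$ then lie in $\mathcal O$ automatically, which proves the first claim. Moreover, the coefficient of $z^\nu$ is a unit times $b_\rho$, plus a combination of the $b_s$ with $s>\rho$. So it runs exactly through $q^{\rho^2/4m}\mathcal O$.
\end{proof}

\begin{lemma}\label{H1}
If $\nu$ is admissible and $\nu(\nu-1)\leq(4k-10)m$, then $H^1\big(\mathcal X,\CJ_k^{(\nu)}\big)=0$.
\end{lemma}

\begin{proof}
By \eqref{kappanu}, the hypothesis means that $k-\kappa\geq2$. By Serre duality it suffices to show that every homomorphism $\lambda:\CJ_k^{(\nu)}\to\Omega^1_{\mathcal X}$ is zero. Write $\lambda(\phi)=\lambda_\tau(\phi(\tau,\cdot))\,d\tau$, where $\lambda_\tau$ is a linear form on $E_g(\tau)$. Composing with the evaluation map, we view $\tau\mapsto\lambda_\tau$ as a holomorphic map to the dual space of $\CS_g$. Then
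\[
u(\tau):=y^{1-\frac{k-\kappa}2}\|\lambda_\tau\|=\sup_\phi\frac{y\,|\lambda_\tau(\phi(\tau,\cdot))|}{N_\phi(\tau)},
\]
where $\phi$ runs through the local sections which do not vanish at $\tau$. By \eqref{invariant}, $u$ is $\Gamma'$-invariant.

At a cusp $M\infty$ of width $w$, the elements of the basis from Lemma \ref{local} are mapped to holomorphic differentials, and these have the form $O(|q|^{1/w})\,d\tau$. The coordinates of $\phi$ in this basis are bounded by $|(\phi|_kM)(\tau,\cdot)|_\tau$. So \eqref{compare} yields
\[
u(M\tau)\ll y^{1-\frac{k-\kappa}2}|q|^{\frac1w},
\]
which tends to $0$. Lemma \ref{maxprinciple} now gives $\lambda=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{surj}]
The sheaf $\CJ_k^{(\nu+2)}$ is either zero or satisfies the hypothesis of Lemma \ref{H1}. The sequence of Lemma \ref{local} thus remains exact on global sections. Its maps commute with the action of the finite group $\Gamma/\Gamma'$. Taking invariants, we obtain the theorem.
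\end{proof}

\begin{proof}[Proof of Corollary \ref{twosided}]
The upper bound follows from Theorem \ref{main}. For the lower bound it is enough to treat $\Gamma=\SL$. Let $\nu\equiv k\pmod2$ be maximal with $(\nu+1)(\nu+2)\leq(4k-10)m$. Then
\[
\sqrt{(4k-10)m}-\frac72<\nu,\qquad\nu+1<2\sqrt{km}\leq m.
\]
In particular, $\nu$ is admissible, and $\nu\geq24$ because $(4k-10)m\geq720$. For $e:=\lceil\nu/2\rceil^2/(4m)$ we find
\[
12e\leq\frac{(\nu+1)^2}{4m}+\frac{(\nu+1)^2}{2m}\leq k-\frac52+\frac{\nu+1}2\leq k+\nu-14.
\]
Thus the even number $k+\nu-12\lceil e\rceil$ is at least $4$. Multiplying an Eisenstein series of this weight by $\Delta^{\lceil e\rceil}$, where $\Delta:=\eta^{24}$, we get a non-zero element of $M_{k+\nu}(\SL;e)$. By Theorem \ref{surj} there is a Jacobi form of exact order $\nu$.
\end{proof}

\subsection{Sections of elliptic surfaces}

\begin{lemma}\label{free}
Let $k$ and $0\leq\nu\leq2m$ be even, with $k\geq15+\nu^2/(4m)$. Suppose that $j_0:=j(\tau_0)\neq0,1728$. Then there exists $\phi\in J^{(\nu)}_{k,m}(\SL)$ with $\phi(\tau_0,z)=\vartheta_0(\tau_0,z)^{2m}$.
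\end{lemma}

\begin{proof}
Take $\Gamma'=\Gamma(4m)$. The form $E_4^3-j_0\Delta$ has simple zeros at the points of $\mathcal X$ above $j_0$ and no other zeros. Multiplication by it embeds $\CJ_{k-12}^{(\nu)}$ in $\CJ_k^{(\nu)}$, and the quotient is the sum of the fibers at these points. By Lemma \ref{H1} in weight $k-12$, there is a global section of $\CJ_k^{(\nu)}$ which equals $\vartheta_0^{2m}$ at $\tau_0$ and vanishes at the other points above $j_0$. The group $\SL/\pm\Gamma'$ permutes these points simply transitively. The sum of the translates of the section is the desired form.
\end{proof}

\begin{proof}[Proof of Corollary \ref{height}]
For $\ell\in\N$ put $m:=\ell\chi$ and $\nu:=2\ell(P\cdot O)\leq2m$. Choose an even $k$ with $15\leq k-\nu^2/(4m)\leq17$. The $j$-invariant of the surface is non-constant, so there is a smooth fiber with $j\neq0,1728$ on which $P\neq O$. Let $\phi$ be the form given by Lemma \ref{free} for this fiber, and set
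\[
G:=\frac{\phi}{\varphi^m},\qquad\varphi:=\frac{\vartheta_0^2}{\eta^6}=\frac{(1-\zeta)^2}{\zeta}\prod_{n\geq1}\frac{(1-q^n\zeta)^2(1-q^n\zeta^{-1})^2}{(1-q^n)^4}.
\]
The function $G$ is elliptic in $z$ and has weight $k+2m$. Evaluating it at $P$ gives a non-zero meromorphic section of the $(k+2m)$th power of the Hodge bundle on $B$, a priori away from the singular fibers. The Hodge bundle has degree $\chi$. We bound the order of $G(P)$ at each $v\in B$.

At a smooth fiber the order is at least $(\nu-2m)(P\cdot O)_v$. Near a fiber of type $I_w$ we use the Tate parametrization, in which $d\zeta/\zeta$ generates the Hodge bundle. Here $q$ has order $w$, and $P$ corresponds to a function $\zeta$ of order $a$, where $0\leq a<w$ is the number of the component met by $P$.

Suppose that $a=0$. Then $(P\cdot O)_v$ is the order of $\zeta-1$. As a holomorphic function of $(q,\zeta)$, the form $\phi$ is divisible by $(\zeta-1)^\nu$. We thus obtain the same bound as at a smooth fiber.

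Suppose that $a>0$. Then $(P\cdot O)_v=0$ and $\varphi$ has order $-a$. Every term $q^n\zeta^r$ of $\phi$ satisfies $n\geq r^2/(4m)$, so it has order $nw+ra\geq-ma^2/w$. Hence $G(P)$ has order at least $ma(w-a)/w$.

Summing over $v$, we get
\[
(k+2m)\chi\geq(\nu-2m)(P\cdot O)+m\sum_v\frac{a_v(w_v-a_v)}{w_v}.
\]
By \eqref{shioda}, this says that $k\chi+m\langle P,P\rangle\geq\nu(P\cdot O)$. Inserting our parameters gives
\[
\ell(P\cdot O)^2+17\chi+\ell\chi\langle P,P\rangle\geq2\ell(P\cdot O)^2.
\]
Dividing by $\ell$ and letting $\ell\to\infty$ completes the proof.
\end{proof}

\end{document}
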